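# Vacuum weighted Einstein spacetimes with harmonic curvature in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient local normal forms for Lorentzian solutions of the vacuum weighted Einstein field equations with harmonic curvature, in every dimension $n\ge4$. For $n=4$ the list is explicit. Two kinds of solutions that the known four-dimensional theorem leaves undecided are shown to exist exactly when $n\ge5$. In every signature, the Ricci eigenvalues are real and take at most three values.

## 1. Introduction

Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension $n\ge4$, with Ricci tensor $\rho$, Ricci operator $\operatorname{Ric}$ and scalar curvature $\tau$. Let $h>0$ be smooth and non-constant on every open set. We call $(g,h)$ a *harmonic solution* if $\operatorname{div}R=0$ and
$$h\rho-\operatorname{Hes}h+(\Delta h)g=0.\tag{1}$$
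The divergence of (1) is $\frac12h\,d\tau=0$, so $k=\tau/(n-1)$ is constant.

### Previous results

In Riemannian signature, harmonic solutions were classified by Kim and Shin [5] for $n=4$, and by Li [6] and Kim [4] in higher dimensions.

In Lorentzian signature, the best result I know is that of Brozos-Vázquez and Mojón-Álvarez [1]. They describe the conformally flat solutions in all dimensions. For harmonic solutions with $n=4$, they prove that the Ricci eigenvalues are real, using a Gröbner basis computation. They also classify the case of diagonalizable $\operatorname{Ric}$, and show that the remaining solutions are Kundt spacetimes. This means that there is a null geodesic vector field $\ell$ with $\nabla_X\ell\parallel\ell$ for all $X\perp\ell$.

Which Kundt spacetimes occur is not determined in [1] when $\nabla h$ is spacelike, or when $\operatorname{Ric}$ has a Jordan block of size three. The same authors classify solutions on four-dimensional $pr$-waves [3]. They also show that Lorentzian solutions of (1) with $\nabla h$ null are Kundt with nilpotent Ricci operator [2].

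### Notation

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,Z')=g(R(X,Y)Z,Z')$. Vectors are identified with 1-forms, and symmetric tensors with self-adjoint operators. Put $a\vee b=a\otimes b+b\otimes a$.

A self-adjoint $T$ is *Codazzi* if $d^\nabla T(X,Y)=(\nabla_XT)Y-(\nabla_YT)X$ vanishes. For an orthonormal frame $e_i$ with signs $\varepsilon_i$, put
$$\mathcal R(T)X=\sum_i\varepsilon_iR(X,e_i)Te_i,\qquad\text{so that }\mathcal R(1)=\operatorname{Ric}.$$

We will meet Lorentzian metrics
$$W^2dv\,(2du+H\,dv)+\gamma,\qquad \gamma=\gamma_{ij}(v,x)dx^idx^j,\quad W=W(v,x)>0,\quad H=H(u,v,x).\tag{2}$$
For these, $D$, $\operatorname{div}$ and $\Delta_\gamma$ refer to the Riemannian metric $\gamma$ at fixed $(u,v)$. A dot means $\partial_v$, and we put $K=\frac12\dot\gamma$ and $\theta=\operatorname{tr}_\gamma K$. For a constant $\kappa$, a $d$-dimensional metric (2) is a *$\kappa$-wave* if
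$$\rho_\gamma=(d-3)\kappa\gamma,\qquad D^2W=-\kappa W\gamma,\qquad \tfrac12H_{uu}=|DW|^2+\kappa W^2.\tag{3}$$

### New results

The basic family of solutions is the following.

**(I)** For some $0\le m\le n-1$ and constants $\kappa,a$,
$$g=\frac{dr^2}{f}+r^2g_1+g_2,\qquad h=\sqrt{|f|},\qquad f=\kappa-\frac{k}{m+1}r^2-a\,r^{1-m},\qquad ff'\neq0.$$
Here $g_1,g_2$ have dimensions $m$ and $n-m-1$, with $\rho_{g_1}=(m-1)\kappa g_1$ and $\rho_{g_2}=kg_2$.

**Theorem 1 (any signature).** *At every point of a harmonic solution, the Ricci eigenvalues are real and take at most three values. Near each point of an open dense set, either the solution has the form (I), or the Ricci eigenvalues are constant. In the second case there is an $m$ such that $m+1$ of them equal $\frac{m}{m+1}k$ and the rest equal $k$.*

**Theorem 2 (Lorentzian signature).** *Near each point of an open dense set, and up to a constant factor in $h$, a Lorentzian harmonic solution has the form (I) or one of the forms (II)–(V) below. Conversely, all of (I)–(V) are harmonic solutions.*

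**(II)** With $m\ge2$, $k=(m+1)c\ne0$ and $f=\kappa-cr^2>0$,
$$g=\frac{dr^2}{f}+g_F+r^2\hat g+r\,\psi\,W\,dv^2,\qquad h=\sqrt f .$$
Here $\hat g$ is an $m$-dimensional Einstein $\kappa$-wave, and $(F,g_F)$ is Riemannian with $\dim F\ge2$ and $\rho_F=kg_F$. The function $\psi(v,z)\neq0$, $z\in F$, satisfies $\Delta_F\psi=-mc\,\psi$.

**(III)** We have $h=t$ and
$$g=dt^2+g_0\big((1+\tfrac{t^2}4N)^2\,\cdot\,,\cdot\big).$$
Here $g_0$ is an $(n-1)$-dimensional $0$-wave whose Ricci operator $N\ne0$ is Codazzi and satisfies $\mathcal R_{g_0}(N)=N^2$. These two conditions are written in coordinates in §2.2.

**(IV)** We have $g=2du\,dv+H(v,x)dv^2+\gamma$ and $h=h(v)$, where
$$\rho_\gamma=0,\qquad\operatorname{div}K=D\theta,\qquad \tfrac12\Delta_\gamma H+\dot\theta+|K|^2=-\ddot h/h .$$

**(V)** We have $h=e^v$ and
$$g=dx^2+\gamma+2x^2du\,dv+\big(x^2(u+\log x)^2+x\Phi\big)dv^2 .$$
Here $\gamma=\gamma_{ij}(v,y)dy^idy^j$ has dimension $n-3$, $\Phi=\Phi(v,x,y)$, and
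$$\rho_\gamma=0,\qquad\theta=-2,\qquad\operatorname{div}K=0,\qquad x(\Phi_{xx}+\Delta_\gamma\Phi)=-4-2|K|^2 .$$

The families (II)–(V) are Kundt, with $\ell=\nabla v\perp\nabla h$. So the dichotomy of [1] holds in every dimension.

**Theorem 3 (dimension four).** *For $n=4$ the list of Theorem 2 reduces to (I) and the following three families.*

*(a) $h=y$, $(W,\mu)=(1,0)$ or $(x,1)$, and, for arbitrary functions $q\ne0,p_0,p_1$ of $v$,*
$$g=dx^2+dy^2+2W^2du\,dv+\big(\mu x^2u^2+W[q\,(y^2-2x^2)+p_1x+p_0]\big)dv^2 .$$

*(b) $h=h(v)$ and $g=dx^2+dy^2+2du\,dv+H(v,x,y)dv^2$, with $H_{xx}+H_{yy}=-2\ddot h/h$.*

*(c) $h=e^v$ and, for any $\Psi(v,x,y)$ with $\Psi_{xx}+e^{4v}\Psi_{yy}=0$,*
$$g=dx^2+e^{-4v}dy^2+2x^2du\,dv+\big(x^2(u+\log x)^2-12x^2\log x+x\Psi\big)dv^2 .$$

Family (b) is in [1], and the plane waves in (a), with $W=1$, are in [3]. Particular members of (c) appear in [1]. The completeness of the list is new.

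**Corollary 4.** *Lorentzian harmonic solutions of each of the following kinds exist if and only if $n\ge5$:*

1. *$\operatorname{Ric}$ is not diagonalizable and $\tau\ne0$;*
2. *$\operatorname{Ric}$ has a Jordan block of size three and $\nabla h$ is spacelike.*

For $n\ge5$ the normal forms involve lower-dimensional Einstein metrics and the stated differential equations, which I do not solve in closed form.

The variable $s=\int h\,dt$, and the comparison of rational functions of it, occur in Kim's Riemannian proof [4]. Here the comparison is made for an operator identity, so no eigenframe is needed.

## 2. Tools

Put $S=\operatorname{Hes}h/h$. Equation (1) is equivalent to
$$\operatorname{Ric}=S+k,\qquad\operatorname{tr}S=-k.\tag{4}$$
A solution is harmonic exactly when $S$ is Codazzi. Since $R(X,Y)\nabla h=d^\nabla(hS)(X,Y)$, this is equivalent to
$$R(X,Y)\nabla h=dh(X)SY-dh(Y)SX.\tag{5}$$
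All arguments are local, and we freely discard closed nowhere dense sets.

### 2.1. Codazzi deformations

If $G$ is an invertible Codazzi operator for $\hat g$, the connection $G^{-1}\circ\hat\nabla\circ G$ is torsion-free and preserves $\hat g(G\cdot,G\cdot)$. It is therefore the Levi-Civita connection of that metric. Its curvature is $G^{-1}\hat R(X,Y)G$, and its Ricci operator is $G^{-1}\hat{\mathcal R}(G^{-1})$. If $T$ is $\hat g$-Codazzi and commutes with $G$, then $G^{-1}T$ is Codazzi for the new metric.

**Lemma 5.** *Let $G$ be a family of commuting invertible Codazzi operators on $(\hat M,\hat g)$, parametrized by $(Q,g_Q)$, and let $g=g_Q+\hat g(G\cdot,G\cdot)$. Put $C_Z=G^{-1}\partial_ZG$. For $X,Y$ tangent to $\hat M$ and $Z,Z'$ tangent to $Q$,*
$$R(X,Y)Z=0,\qquad R(Z,X)Z'=G^{-1}(\operatorname{Hes}_QG)(Z,Z')X.\tag{6}$$
*The Ricci tensor is block diagonal, with $Q$-block $\rho_Q-\operatorname{tr}(G^{-1}\operatorname{Hes}_QG)$. If $h$ is a function on $Q$, then $S=(\operatorname{Hes}_Qh/h)\oplus C_{\nabla\log h}$, and the $\hat M$-block of $\operatorname{Ric}=S+k$ is*
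$$\hat{\mathcal R}(G^{-1})=kG+\Delta_QG+\partial_{\nabla\log h}G+\sum_a\varepsilon_a(\operatorname{tr}C_a-C_a)\,\partial_aG,\tag{7}$$
*where $a$ runs over an orthonormal frame of $Q$.*

*Proof.* The slices $Q\times\{x\}$ are totally geodesic. For lifted fields, the Koszul formula gives $\nabla_XZ=\nabla_ZX=C_ZX$. Hence
$$R(Z,X)Z'=(\partial_ZC_{Z'}+C_ZC_{Z'}-C_{\nabla_ZZ'})X,$$
which is the second formula in (6).

The $\hat M$-part of $R(X,Y)Z$ is $G^{-1}d^{\hat\nabla}(\partial_ZG)(X,Y)=0$. Its inner product with $Z'$ is $g(C_ZX,C_{Z'}Y)-g(C_{Z'}X,C_ZY)=0$.

Tracing (6) gives the mixed block and the $Q$-block of $\rho$. By (6) and the Gauss equation, the remaining block of $\operatorname{Ric}$ is
$$G^{-1}\hat{\mathcal R}(G^{-1})-G^{-1}\Delta_QG-\sum_a\varepsilon_a(\operatorname{tr}C_a-C_a)C_a .$$
Equating this to $k+C_{\nabla\log h}$ and multiplying by $G$ gives (7). ∎

### 2.2. The metrics (2)

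Put
$$\Gamma=2\dot W/W-\tfrac12H_u,\qquad \pi=D\big(\tfrac12H_u-\dot W/W\big)+K(DW)/W .$$
Besides those of $\gamma$, the nonzero Christoffel symbols are
$$\Gamma^v_{vv}=\Gamma,\quad\Gamma^v_{vi}=\Gamma^u_{ui}=W_i/W,\quad\Gamma^u_{uv}=\tfrac12H_u,\quad\Gamma^u_{vi}=\tfrac12H_i,\quad\Gamma^u_{ij}=-K_{ij}/W^2,$$
$$\Gamma^u_{vv}=\tfrac12\dot H+\tfrac12HH_u-H\dot W/W,\quad\Gamma^i_{uv}=-WD^iW,\quad\Gamma^i_{vj}=K^i_j,\quad\Gamma^i_{vv}=-\tfrac12D^i(W^2H).$$
In particular $\operatorname{Hes}v=-dv\vee DW/W-\Gamma\,dv^2$, so the metric is Kundt with $\ell=\nabla v$. Substitution in the formula for the Ricci tensor gives $\rho_{uu}=\rho_{ui}=0$ and
$$\begin{aligned}
\rho_{uv}&=\tfrac12H_{uu}-|DW|^2-W\Delta_\gamma W,\\
\rho_{ij}&=(\rho_\gamma)_{ij}-2D_iD_jW/W,\\
\rho_{vi}\,dx^i&=\pi+W\operatorname{div}\big(W^{-1}(K-\theta\gamma)\big),\\
\rho_{vv}-H\rho_{uv}&=-\tfrac12\operatorname{div}(W^2DH)+\theta\Gamma-\dot\theta-|K|^2 .
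\end{aligned}\tag{8}$$

Let $T=dv\vee\sigma+\phi\,dv^2$, with $\sigma=\sigma_i(v,x)dx^i$. The $(i,v,j)$, $(u,v,v)$ and $(i,v,v)$ components of $d^\nabla T$ are respectively
$$D_i\sigma_j+\sigma_iW_j/W,\qquad \phi_u+W\langle DW,\sigma\rangle,\qquad \big(W D(\phi/W)-\dot\sigma-K\sigma+\Gamma\sigma\big)_i.\tag{9}$$
The $(i,j,v)$ component is obtained by antisymmetrizing the first of these. Up to skew-symmetry, the other components vanish. So $T$ is Codazzi if and only if the expressions (9) vanish. In particular, $\phi\,dv^2$ is Codazzi if and only if $\phi/W$ depends only on $v$.

The Christoffel symbols give $R(\partial_i,\partial_u)\partial_u=0$ and $R(\partial_v,\partial_u)\partial_u=(|DW|^2-\frac12H_{uu})\partial_u$. Hence
$$\mathcal R(dv^2)=-W^{-2}\big(\tfrac12H_{uu}-|DW|^2\big)dv^2.\tag{10}$$
For a $0$-wave, applying (9) to $\operatorname{Hes}v$ gives
$$R(X,Y)\nabla v=\big(\pi(X)dv(Y)-\pi(Y)dv(X)\big)\nabla v.$$
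Since $g(\mathcal R(\ell\vee w)X,Y)=R(X,w,\ell,Y)+R(Y,w,\ell,X)$, a $0$-wave satisfies
$$\mathcal R(T)=-2\langle\pi,\sigma\rangle dv^2,\qquad T^2=|\sigma|^2dv^2,\qquad\mathcal R(T^2)=0.\tag{11}$$
The Ricci tensor of a $0$-wave is such a $T$, with $\sigma$ and $\phi$ given by the last two lines of (8). Thus the conditions in (III) say that the expressions (9) vanish and that $\langle2\pi+\sigma,\sigma\rangle=0$.

**Lemma 6.** *Suppose a null vector field $\ell$ on a Lorentzian manifold satisfies $\nabla_X\ell\parallel\ell$ and $R(X,Y)\ell=0$ for all $X,Y\perp\ell$. Then the metric has the form (2). For $v$ one may take any function whose gradient spans $\mathbb R\ell$.*

*Proof.* The distribution $\ell^\perp$ is integrable, so we may assume $\ell=\nabla v$. Then $\operatorname{Hes}v=dv\vee\beta$ with $\beta(\ell)=0$. For $X,Y\perp\ell$ we have $0=R(X,Y)\ell=d\beta(X,Y)\ell$. Hence $\beta=-d\log W$ on $\ell^\perp$, for some $W>0$ with $\ell(W)=0$.

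The field $\xi=W^2\ell$ satisfies $\mathcal L_\xi g=2W^2dv\vee(\beta+d\log W)$, which is a multiple of $dv^2$. In coordinates $(u,v,x)$ with $\partial_u=\xi$, we therefore have
$$g=2dv\,(W^2du+\omega)+g_{vv}dv^2+\gamma,\tag{12}$$
with $W$, $\omega=\omega_idx^i$ and $\gamma$ independent of $u$. Replacing the $x^i$ by $u$-independent first integrals of $\partial_v-\omega^\sharp$ removes $\omega$. ∎

We will use three remarks on coordinates.

- In the form (12), the dot in our formulas means $\partial_v-\mathcal L_{\omega^\sharp}$.
- Shifting $u$ by $\chi(v,x)$ changes $\omega$ by $W^2D\chi$. Rescaling $u$ multiplies $W$ by an arbitrary positive function of $v$.
- If $W=1$ and $H_u=2H_1(v)$, we can arrange $H_u=0$. Substitute $u=\alpha\tilde u$ and $d\tilde v=\alpha\,dv$, where $\dot\alpha=-H_1\alpha$.

### 2.3. Nilpotent Codazzi operators

For a null vector $\ell$ in a Lorentzian vector space, put $\mathfrak n_\ell=\{\ell\vee w:w\perp\ell\}$. On this space,
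$$(\ell\vee w)(\ell\vee w')=g(w,w')\,\ell\otimes\ell.$$
So $\mathfrak n_\ell$ is a commutative algebra in which all triple products vanish.

A nilpotent self-adjoint operator that kills $\ell$ induces zero on the Euclidean space $\ell^\perp/\ell$, and so lies in $\mathfrak n_\ell$. Every nonzero nilpotent self-adjoint $N$ kills a null vector, namely one in the image of its last nonzero power. Thus either $N=\pm\ell\otimes\ell$, or $N=\ell\vee e$ with $e\perp\ell$ a unit vector. A field of such operators has *constant type* if one of these alternatives holds everywhere.

**Lemma 7.** *Let $N\in\mathfrak n_\ell$ be a nonzero Codazzi operator of constant type on a $d$-dimensional Lorentzian manifold. Suppose that, for constants $\lambda,\kappa,\alpha$,*
$$\operatorname{Ric}-\lambda\in\mathfrak n_\ell,\qquad\mathcal R(N)=-\kappa N+\alpha N^2,\qquad\mathcal R(N^2)=-\kappa N^2 .$$
*Then $\kappa(\lambda-\kappa)\ge0$. If $\lambda=(d-1)\kappa$, the metric is a $\kappa$-wave with $\nabla v\parallel\ell$.*

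*Proof.* The tensor $T(X,Y,Z)=g((\nabla_XN)Y,Z)$ is totally symmetric. Differentiating the Codazzi equation gives the standard identity (cf. [8])
$$R(X,Y)NZ+R(Y,Z)NX+R(Z,X)NY=0.\tag{13}$$
Put $\eta(X,Y)=g(\nabla_X\ell,Y)$ for $X,Y\perp\ell$, and choose $\nu$ with $g(\nu,\ell)=1$. We first verify the hypotheses of Lemma 6.

Suppose $N=\pm\ell\otimes\ell$. Then $\pm\eta(X,Y)=T(X,\nu,Y)=T(\nu,X,Y)=0$. Also, (13) with $Z=\nu$ gives $R(X,Y)\ell=0$ for $X,Y\perp\ell$.

Suppose $N=\ell\vee e$, and take $\nu\perp e$. For $X,Y,Z\perp\ell$,
$$T(X,Y,Z)=\eta(X,Y)g(e,Z)+\eta(X,Z)g(e,Y).$$
Moreover $-\eta(X,e)=T(X,\nu,\ell)=T(\nu,X,\ell)=0$. Hence $\eta(X,Y)=T(X,Y,e)$ is symmetric, so $\eta(e,\cdot)=0$. It follows that $\eta(X,Y)=T(e,X,Y)=0$.

For $X,Y\in\ker N$, identity (13) with $Z=e$ gives $R(X,Y)\ell=0$. For $X\in\ker N$, apply (13) to $(X,\nu,e)$ and pair with $e$ to get $R(X,\nu,\ell,e)=0$. The first Bianchi identity then gives $R(X,\ell,e,\nu)=R(X,e,\ell,\nu)$. Therefore
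$$0=g(\mathcal R(N)X,\nu)=2R(X,e,\ell,\nu).$$
Since $\eta=0$, the vector $R(X,e)\ell$ is a multiple of $\ell$, so it vanishes.

In both cases the metric has the form (2), and $\mathcal R(dv^2)=-\kappa\,dv^2$. By (10), $\frac12H_{uu}=|DW|^2+\kappa W^2$. Put $A=D^2W/W$. The first two lines of (8) give
$$\operatorname{tr}A=\kappa-\lambda,\qquad\operatorname{Ric}_\gamma=\lambda+2A.$$
The contracted Bianchi identity gives $\operatorname{div}A=0$. The identity $\operatorname{div}D^2W=D\Delta_\gamma W+\operatorname{Ric}_\gamma DW$ then becomes $A(DW)=-\kappa DW$. Taking the divergence again gives
$$|A|^2=\kappa(\lambda-\kappa).$$
Since $\gamma$ is Riemannian, the inequality follows. If $\lambda=(d-1)\kappa$, the values of $|A|^2$ and $\operatorname{tr}A$ give $|A+\kappa|^2=0$, and (3) follows. ∎

## 3. Proof of Theorem 1

On an open dense set, $dh\neq0$ and $|\nabla h|^2$ is locally either identically zero or nowhere zero.

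Suppose $|\nabla h|^2\equiv0$. Then $S\nabla h=0$. Differentiating and using the Codazzi equation gives $\nabla_{\nabla h}S=-hS^2$, so
$$\nabla h(\operatorname{tr}S^j)=-jh\operatorname{tr}S^{j+1}.$$
As $\operatorname{tr}S$ is constant, $\operatorname{tr}S^j=0$ for all $j\ge2$. Thus $S$ is nilpotent, $k=0$, and the theorem holds in this case.

For the rest of this section, $|\nabla h|^2\ne0$.

### Step 1. Reduction to a level set

Pairing (5) with $\nabla h$ shows that $S\nabla h\parallel\nabla h$. So $|\nabla h|^2$ is a function of $h$. In Gaussian coordinates about a level set $\Sigma$, we have $g=\varepsilon\,dt^2+g_t$ with $\varepsilon=\pm1$, and $h=h(t)$.

Let $A=\nabla\partial_t$ be the shape operator. On the level sets $S=\varepsilon(h_t/h)A$. Equation (5) gives $R(X,Y)\partial_t=0$ for tangent $X,Y$, so $A$ is Codazzi. It also gives
$$\partial_tA+A^2=(h_t/h)A.$$
Define $s$ by $ds=h\,dt$ and $s|_\Sigma=0$. Then $\partial_s(A/h)=-(A/h)^2$. Hence $A/h=BL^{-1}$, where $B=(A/h)|_\Sigma$ and $L=1+sB$. Integrating $\partial_tg_t=2g_t(A\cdot,\cdot)$ and putting $f=\varepsilon h^2$, we obtain
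$$g=\frac{ds^2}{f(s)}+g_0(L\cdot,L\cdot),\qquad h=\sqrt{|f|},\qquad ff'\ne0,\tag{14}$$
where $B$ is Codazzi on $(\Sigma,g_0)$.

Conversely, apply Lemma 5 to any pair of the form (14), with $Q$ an interval that need not contain $0$. We have $\Delta_Qs=f'/2$, $\nabla\log h=\frac12f'\partial_s$, and
$$S=\tfrac12f''\oplus\tfrac12f'BL^{-1}.$$
By (6), equation (5) holds automatically. Equations (4) become
$$f''+f'\operatorname{tr}(BL^{-1})+2k=0,\tag{15}$$
$$\mathcal R(L^{-1})=kL+\big(f'+f\operatorname{tr}(BL^{-1})\big)B-fB^2L^{-1},\tag{16}$$
where $\mathcal R$ now refers to $g_0$. So (14) is a harmonic solution if and only if (15) and (16) hold.

### Step 2. $B$ has at most one nonzero eigenvalue

By (15), $\partial_s\log\det L$ depends only on $s$. So the characteristic polynomial of $B$ is constant on $\Sigma$. Let $b_i\in\mathbb C$ be its distinct roots, with multiplicities $m_i$ and spectral projections $\Pi_i$. Fix a point of $\Sigma$.

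Taking Taylor coefficients in (16) shows that $\mathcal R$ maps the algebra $\mathbb C[B]$ into itself. The bilinear form
$$\mathcal K(T,T')=\operatorname{tr}\big(T'\mathcal R(T)\big)$$
on $\mathbb C[B]$ is symmetric, by the symmetries of $R$. It vanishes when $T'$ is nilpotent, since $T'$ commutes with $\mathcal R(T)$. By symmetry, it also vanishes when $T$ is nilpotent.

Now $L^{-1}-\sum_j\Pi_j/(1+sb_j)$ is nilpotent. Multiplying (16) by $\Pi_i$ and taking traces therefore gives
$$\frac1{m_i}\sum_j\frac{\mathcal K(\Pi_i,\Pi_j)}{1+sb_j}=k(1+sb_i)+b_i\big(f'+f\operatorname{tr}(BL^{-1})\big)-\frac{b_i^2f}{1+sb_i}.\tag{17}$$

Suppose $b_1\ne b_2$ are both nonzero. Divide (17) by $b_i$ for $i=1,2$ and subtract. We find that
$$\frac{(b_1-b_2)f}{(1+sb_1)(1+sb_2)}$$
is a linear combination of $1$ and the functions $1/(1+sb_j)$.

Thus $f$ is a rational function that is $O(s^2)$ at infinity. Its poles lie among the points $-1/b_j$, and $-1/b_1$ is not a pole. Any nonzero eigenvalue can play the role of $b_1$, so $f$ is a polynomial of degree at most two.

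By (15), $f'$ vanishes at the poles $-1/b_1$ and $-1/b_2$ of $\operatorname{tr}(BL^{-1})$. Hence $f'\equiv0$, a contradiction.

So $B$ has at most one nonzero eigenvalue $b$, which must then be real. Let $m$ be its multiplicity and put $r=s+1/b$. If $B$ is nilpotent, put $m=0$ and $r=s$. The Ricci eigenvalues are
$$k+f''/2,\qquad k+f'/(2r),\qquad k,$$
with multiplicities $1$, $m$ and $n-m-1$. Having only real eigenvalues, with at most three values, is a closed condition. So the first assertion of Theorem 1 holds on all of $M$.

With $c=k/(m+1)$, equation (15) integrates to
$$f=\kappa-cr^2-ar^{1-m}\quad(m\ne1),\qquad f=\kappa-cr^2-a\log|r|\quad(m=1).$$

Let $V_0,V_b$ be the generalized eigenspaces of $B$, with projections $\Pi_0,\Pi_b$. If both are nonzero, (17) for the eigenvalue $0$ gives
$$\mathcal K(\Pi_0,\Pi_b)=0.\tag{18}$$

### Step 3. The diagonalizable case

Suppose $B$ is diagonalizable on an open set. The tensor $g_0((\nabla_XB)Y,Z)$ is totally symmetric, and vanishes when $Y,Z$ lie in the same eigenspace. There are at most two eigenspaces, so $\nabla B=0$.

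Thus $\Sigma$ is locally a product and $g=dr^2/f+r^2g_1+g_2$. Equation (16) says that
$$\operatorname{Ric}_{g_2}=k,\qquad\operatorname{Ric}_{g_1}=kr^2+rf'+(m-1)f.$$
For $m\ge2$ the last expression is $(m-1)\kappa$. For $m=1$ it is $-a$, which forces $a=0$. This gives (I). Conversely, (I) satisfies (15) and (16).

### Step 4. The non-diagonalizable case

If $m=0$, the Ricci eigenvalues are $0,k,\dots,k$, as required. Let $m\ge1$. We claim that $a=0$.

On $V_b$ write $B^{-1}=1/b+N$, with $N^p=0\ne N^{p-1}$. Then $L=B(r+N)$ on $V_b$, while $L^{-1}$ is polynomial on $V_0$. So $\mathcal R(L^{-1})$ is rational in $r$, with a pole of order at most $p$ at $r=0$. On $V_b$, equation (16) reads
$$B^{-1}\mathcal R(L^{-1})=k(r+N)+f'+mf/r-f\,(r+N)^{-1}.$$
If $p\ge2$, then $m\ge2$. For $a\ne0$ the right side would have a pole of order $m+p-1>p$. So $a=0$.

If $p=1$, then $B|_{V_0}\ne0$. Choose $X\in V_0$ with $BX\ne0=B^2X$. Then
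$$\mathcal R(L^{-1})X=kLX+(f'+mf/r)BX,$$
so $f'+mf/r$ is rational with at most a simple pole at $0$. Its term involving $a$ is $-ar^{-m}$ if $m\ge2$, and $-a(1+\log|r|)/r$ if $m=1$. Again $a=0$.

Hence $f=\kappa-cr^2$, with $c\ne0$ because $f'\neq0$. The Ricci eigenvalues are $mc$, with multiplicity $m+1$, and $k$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2 when $\nabla h$ is not null

By Step 3, we may assume that the nilpotent part of $B$ is nonzero. Then $\Sigma$ is Lorentzian and $f>0$. We may also assume that this nilpotent part has constant type.

### 4.1. The case $m=0$

Here $B^3=0$ and $f=\kappa-ks^2-as$. Comparing powers of $s$, equation (16) is equivalent to
$$\operatorname{Ric}_{g_0}=k-aB-\kappa B^2,\qquad\mathcal R(B)=kB-aB^2,\qquad\mathcal R(B^2)=kB^2.\tag{19}$$
Lemma 7, with its constants $(\lambda,\kappa)$ equal to $(k,-k)$, gives $-2k^2\ge0$. So $k=0$, and then $a\neq0$.

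Let $s_0$ be the zero of $f$. Since $B$ is nilpotent, $L_0=1+s_0B$ is invertible. By §2.1, we may replace
$$(g_0,\ B,\ s)\quad\text{by}\quad\big(g_0(L_0\cdot,L_0\cdot),\ BL_0^{-1},\ s-s_0\big)$$
in (14). Thus we may assume $\kappa=0$.

Put $N=-aB$ and $s=-at^2/4$, with $t>0$. Then $ds^2/f=dt^2$, $L=1+t^2N/4$, and $h$ is a constant multiple of $t$. Equations (19) become
$$\operatorname{Ric}_{g_0}=N,\qquad\mathcal R(N)=N^2,\qquad\mathcal R(N^2)=0.$$
By Lemma 7, $g_0$ is a $0$-wave. This is (III).

Conversely, for the data in (III), the last of these equations holds by (11). So (15) and (16) hold, and (III) is a harmonic solution.

### 4.2. Splitting the level set when $m\ge1$

Let $V$ be the Lorentzian generalized eigenspace of $B$. Let $U=V^\perp$ be the other one, which is Riemannian and possibly zero. Put $\delta=0$ if $V=V_b$, and $\delta=b$ if $V=V_0$. Then $E=B-\delta$ is Codazzi with kernel $U$.

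Write $G_0=(E|_V)^{-1}$ as a nonzero constant plus a nilpotent operator $N\in\mathfrak n_\ell$, where $\ell\in V$. The next lemma is modelled on the Gauss parametrization of hypersurfaces with relative nullity [7].

**Lemma 8.** *Locally $\Sigma=F\times\hat M$, with $TF=U$ and $T\hat M=V$, and*
$$g_0=g_F+\hat g(G_0\cdot,G_0\cdot).$$
*The metric $\hat g$ and the null line $\mathbb R\ell$ do not depend on $z\in F$. For each $z$, the operator $N$ is Codazzi for $\hat g$.*

*Proof.* For sections $Z,Z'$ of $U$ and any $X$,
$$g_0((\nabla_ZE)Z',X)=g_0((\nabla_XE)Z',Z)=0.$$
So $E\nabla_ZZ'=0$. Thus $U$ is integrable and totally geodesic, and $V$ is parallel along $U$.

For $X\in V$, let $C_ZX$ be the $V$-component of $\nabla_XZ$. The Codazzi equation gives $\nabla_ZE=-EC_Z$ on $V$, that is,
$$\nabla_ZG_0=C_ZG_0.$$
If $\nabla_ZZ=0$, the definition of curvature gives $(\nabla_ZC_Z+C_Z^2)X=-(R(X,Z)Z)^V$. Let $\Delta_U$ be the connection Laplacian along the leaves of $U$. Summing over an orthonormal basis $Z_a$ of $U$ gives
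$$\Delta_UN=\Delta_UG_0=-\mathcal R(\Pi_U)G_0\quad\text{on }V,$$
where $\Pi_U$ is the projection onto $U$. The operator $\mathcal R(\Pi_U)|_V$ is a polynomial in $N$, and is trace-free by (18). Therefore $\Delta_UN\in\operatorname{span}(N,N^2)$.

Put $\ell_a=\nabla_{Z_a}\ell\in V\cap\ell^\perp$. If $N=\pm\ell\otimes\ell$, then for $X\in V\cap\ell^\perp$,
$$0=g_0((\Delta_UN)X,X)=\pm2\sum_ag_0(\ell_a,X)^2.$$
If $N=\ell\vee e$, then
$$0=\tfrac12\Delta_U\operatorname{tr}N^2=\sum_a\operatorname{tr}\big((\nabla_{Z_a}N)^2\big)=\sum_a\big(2|\ell_a|^2+4g_0(\ell_a,e)^2\big).$$
The metric on $\ell^\perp$ is positive semidefinite with kernel $\mathbb R\ell$. So in both cases $\ell_a\parallel\ell$. Hence $\nabla_ZN$ and $C_Z=(\nabla_ZN)G_0^{-1}$ lie in $\mathfrak n_\ell$.

In particular $C_Z$ is self-adjoint, so $V$ is integrable and $\Sigma=F\times\hat M$. Since $U$ is totally geodesic, $g_0|_U$ is a fixed metric $g_F$. The operator $C_Z$ commutes with $G_0$ and kills $\ell$. So for $Z$ lifted from $F$,
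$$\partial_Z(g_0|_V)=2g_0(C_Z\cdot,\cdot),\qquad\partial_ZG_0=C_ZG_0,\qquad\partial_Z\ell\parallel\ell .$$
It follows that $\hat g=g_0(E\cdot,E\cdot)|_V$ and $\mathbb R\ell$ are independent of $z$.

Finally, $E|_V$ is Codazzi on each leaf of $V$. By §2.1, its inverse $G_0$ is Codazzi for $\hat g$. ∎

The operators $N(z)$ all lie in $\mathfrak n_\ell$, so they commute and Lemma 5 applies. Recall that $f=\kappa-cr^2$ and $k=(m+1)c\ne0$. Put $\mathcal E=\sum_a(\partial_aN)^2$, summed over a $g_F$-orthonormal frame.

### 4.3. The case $V=V_0$ is impossible

Here $L=br$ on $U$ and $LG_0=-b^{-1}(1-b^2rN)$ on $V$. After rescaling $g_F$, $\hat g$ and $N$ by constants, $g$ is as in Lemma 5, with
$$g_Q=dr^2/f+r^2g_F,\qquad\dim F=m,\qquad G=1+rN.$$
Equation (7) becomes
$$\hat{\mathcal R}(1-rN+r^2N^2)=k+(m\kappa/r-cr)N+r^{-1}\Delta_FN-(\kappa-cr^2)N^2-\mathcal E .$$
Comparing powers of $r$ gives
$$\operatorname{Ric}_{\hat g}-k\in\mathfrak n_\ell,\qquad\hat{\mathcal R}(N)=cN,\qquad\hat{\mathcal R}(N^2)=cN^2.$$
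Lemma 7, with constants $(k,-c)$, gives $-(m+2)c^2\ge0$. This is a contradiction.

### 4.4. The case $V=V_b$

Here $m=\dim\hat M\ge2$. The metric $g$ is as in Lemma 5, with $g_Q=dr^2/f+g_F$ and $G=LG_0=r+N$.

The operator $S$ equals $-c$ on $\partial_r$, $0$ on $TF$, and $-crG^{-1}$ on $T\hat M$. So $\operatorname{tr}S=-k$. The $Q$-block of (4) reduces to $\rho_F=kg_F$. Equation (7) becomes
$$\hat{\mathcal R}(G^{-1})=kG+f'+mf/r-fG^{-1}+\Delta_FN-\mathcal E/r .$$
Since $G^{-1}=r^{-1}-r^{-2}N+r^{-3}N^2$, this is equivalent to
$$\begin{gathered}\Delta_FN=-mcN,\qquad\operatorname{Ric}_{\hat g}=(m-1)\kappa+cN^2-\mathcal E,\\ \hat{\mathcal R}(N)=-\kappa N,\qquad\hat{\mathcal R}(N^2)=-\kappa N^2.\end{gathered}\tag{20}$$
The first equation excludes $\dim F=0$, and $\rho_F=kg_F$ excludes $\dim F=1$.

We claim that $N^2=0$. Fix a point of $\hat M$ and a vector $\ell$ there, and write $N=\ell\vee w(z)$. Let $\bar w$ be the induced map from $F$ to the Euclidean space $\ell^\perp/\ell$. By (20), $\Delta_F\bar w=-mc\,\bar w$. Since $\operatorname{Ric}_{\hat g}$ does not depend on $z$, the function $|d\bar w|^2-c|\bar w|^2$ is constant on $F$. Bochner's formula gives
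$$0=\tfrac12\Delta_F\big(|d\bar w|^2-c|\bar w|^2\big)=|\operatorname{Hes}\bar w|^2+(k-mc-c)|d\bar w|^2+mc^2|\bar w|^2 .$$
The middle coefficient is zero, so $\bar w=0$. Thus $N^2=\mathcal E=0$.

By (20) and Lemma 7, $\hat g$ is an Einstein $\kappa$-wave. By (9), $N=\frac12\psi(v,z)W\,dv^2$. The first equation of (20) gives $\Delta_F\psi=-mc\,\psi$. This is (II).

Conversely, the data in (II) define Codazzi operators $N$ that satisfy (20), by (9) and (10). Hence (4) holds. It remains to check (5).

- For two vectors tangent to $Q$, or two tangent to $\hat M$, both sides vanish.
- For $Z$ tangent to $Q$, we have $(\operatorname{Hes}_QG)(Z,\nabla h)=-cr\,dh(Z)$. So (6) gives $R(Z,X)\nabla h=dh(Z)SX$ for $X$ tangent to $\hat M$.

Thus (II) is a harmonic solution. The metrics (II) and (III) have the form (12), with $h$ independent of $u$. So they are Kundt, with $\nabla v\perp\nabla h$.

## 5. Proof of Theorem 2 when $\nabla h$ is null

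Put $v=\log h$ and $\ell=\nabla v$, so that $S=\operatorname{Hes}v+dv^2$. By §3, $k=0$, and $S$ is nilpotent and kills $\ell$. Hence $S\in\mathfrak n_\ell$, and $\nabla_X\ell\parallel\ell$ for $X\perp\ell$. By (5), $R(X,Y)\ell=0$ for $X,Y\perp\ell$.

Lemma 6 puts $g$ in the form (2), with
$$S=-dv\vee DW/W+(1-\Gamma)dv^2 .$$
By (9), $S$ is Codazzi if and only if $D^2W=0$, $\frac12H_{uu}=|DW|^2$ and $\pi=DW/W$. Using (8), we see that $(g,e^v)$ is a harmonic solution if and only if $g$ is a $0$-wave and
$$\pi=DW/W,\qquad\rho_{vi}dx^i=-DW/W,\qquad\rho_{vv}=1-\Gamma.\tag{21}$$

**Case $DW\equiv0$.** Normalize $W=1$. Then $H_u$ depends only on $v$, so a change of $u$ and $v$ gives $H_u=0$. Now $\nabla v$ is parallel and $h=h(v)$. The tensor $S=(\ddot h/h)dv^2$ is Codazzi for any such $h$. By (8), the equation $\rho=S$ is exactly the system in (IV).

**Case $DW\ne0$.** Since $DW$ is parallel, we can normalize $|DW|=1$. Put $x=W$. The transverse metric splits as $dx^2+\gamma_{ij}(v,y)dy^idy^j$. In these coordinates $g$ has the form (12), and a shift of $u$ gives $\omega(\partial_x)=0$.

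Then $\dot W=0$ and $K(\partial_x,\cdot)=-\frac12\partial_x\omega$. The first equation of (21) reads
$$\tfrac12DH_u-\frac{\partial_x\omega}{2x}=\frac{dx}{x}.$$
So $x^{-1}\partial_x\omega$ is closed in the variables $(x,y)$, and it has no $dx$-component. It follows that
$$\omega=x^2D\chi(v,y)+\omega_0(v,y).$$
Remove $\chi$ by a shift of $u$, and remove $\omega_0$ by a $v$-dependent change of $y$. Now $\omega=0$.

The same equation and $H_{uu}=2$ give $\frac12H_u=u+\log x$, after shifting $u$ by a function of $v$. So we may write
$$H=(u+\log x)^2+\Phi(v,x,y)/x.$$
By (8), the second equation of (21) becomes
$$(2+\theta)\,dx/x+\operatorname{div}K-D\theta=0.$$
Since $K$ involves only $(v,y)$, this means $\theta=-2$ and $\operatorname{div}K=0$. The third equation then reads
$$(u+\log x)-1-\tfrac12x(\Phi_{xx}+\Delta_\gamma\Phi)-|K|^2=1+(u+\log x).$$
This gives (V). The same computation shows that (V) satisfies (21). Theorem 2 is proved. ∎

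## 6. Dimension four and examples

### Proof of Theorem 3

Let $n=4$. Family (II) is empty, because it requires $n=1+m+\dim F\ge5$.

In (III), the transverse metric of $g_0$ is one-dimensional, so $K=\theta\gamma$. Write $N=dv\vee\sigma+\phi\,dv^2$. By (8), $\sigma=\pi$. The condition $\langle2\pi+\sigma,\sigma\rangle=0$ therefore forces $\sigma=0$. The Codazzi condition is then $\phi=2q(v)W$ for some function $q$.

Choose an arc-length coordinate $x$ and rescale $u$ so that $W=1$ or $W=x$. Remove $\omega$ by a shift of $u$. Then $K=0$, and $\sigma=0$ gives
$$H=\mu u^2+2uH_1(v)+\Phi(v,x)/W,\qquad\mu=|DW|^2.$$
We remove $H_1$ by a shift of $u$ if $\mu=1$, and by the last remark of §2.2 if $\mu=0$. By (8), $\phi=-\frac12W\Phi_{xx}$. So $\Phi=-2qx^2+p_1x+p_0$. Writing $y=t$ gives (a).

In (IV), $\gamma$ is flat. Use Euclidean coordinates $(x,y)$ and the form (12). The equation $\operatorname{div}K=D\theta$ says that $\partial_x\omega_y-\partial_y\omega_x$ depends only on $v$. A $v$-dependent rotation makes $\omega$ closed, and a shift of $u$ removes it. This gives (b).

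In (V), the condition $\theta=-2$ gives $\gamma=e^{-4v}dy^2$ for a suitable coordinate $y$. Then $|K|^2=4$, and the equation for $\Phi$ gives $\Phi=-12x\log x+\Psi$. This is (c). ∎

### Proof of Corollary 4

Suppose $n=4$. The families (a)–(c) have $\tau=0$, and (a) has $\operatorname{Ric}^2=0$. So neither kind of solution occurs on an open set.

Now let $n\ge5$. For the first kind, take (II) with $m=n-3$, $\kappa=0$, $c=-1$ and $\hat g$ the Minkowski metric. Choose
$$g_F=\frac{dy^2+dz^2}{(m+1)z^2},\qquad\psi=z^p,\qquad p(p-1)=\frac m{m+1}.$$
Then $\rho_F=-(m+1)g_F$ and $\Delta_F\psi=m\psi$, as required. The solution has $\tau=-(n-1)(n-2)$. Its Ricci operator has a Jordan block of size two, since $S=r(r+N)^{-1}$ on $T\hat M$.

For the second kind, put $\xi=x+3vy^2$ and consider the four-dimensional $0$-wave
$$g_0=2du\,dv+\big(-2u\xi+\tfrac16\xi^4-\tfrac92y^4\big)dv^2+(dx+6vy\,dy)^2+dy^2 .$$
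For fixed $v$, the functions $(\xi,y)$ are Euclidean coordinates for $\gamma$. We compute
$$K=3y\,D\xi\vee Dy,\quad\theta=0,\quad|K|^2=18y^2,\quad\operatorname{div}K=3D\xi,\quad\Gamma=\xi,\quad\pi=-D\xi.$$
By (8), the Ricci tensor $N$ has $\sigma=2D\xi$ and $\phi=9y^2-\xi^2$. Thus $2\pi+\sigma=0$. The first two expressions in (9) vanish, and so does the third, because
$$\dot\sigma+K\sigma-\Gamma\sigma=12y\,Dy+6y\,Dy-2\xi\,D\xi=D\phi .$$
So (III) gives a five-dimensional harmonic solution with $\nabla h=\partial_t$ spacelike. Its Ricci operator is $0\oplus\frac12N(1+t^2N/4)^{-1}$. This has a Jordan block of size three, since $N^2=4dv^2\ne0$. Taking products with Euclidean spaces gives examples for all $n>5$. ∎

## References

1. M. Brozos-Vázquez, D. Mojón-Álvarez, *The vacuum weighted Einstein field equations*, Math. Z. 310 (2025), article 44; arXiv:2407.18791.
2. M. Brozos-Vázquez, D. Mojón-Álvarez, *Vacuum Einstein field equations in smooth metric measure spaces: the isotropic case*, arXiv:2203.08247.
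3. M. Brozos-Vázquez, D. Mojón-Álvarez, *The vacuum weighted Einstein field equations on pure radiation waves*, arXiv:2407.10535.
4. J. Kim, *Vacuum static spaces with harmonic curvature*, Math. Nachr. 299 (2026), 1249–1264; arXiv:2308.15924.
5. J. Kim, J. Shin, *Four dimensional static and related critical spaces with harmonic curvature*, arXiv:1604.03241.
6. F. Li, *Vacuum static spaces with harmonic curvature*, arXiv:2102.01280.
7. M. Dajczer, D. Gromoll, *Gauss parametrizations and rigidity aspects of submanifolds*, J. Differential Geom. 22 (1985), 1–12.
8. A. Derdziński, C.-L. Shen, *Codazzi tensor fields, curvature and Pontryagin forms*, Proc. London Math. Soc. (3) 47 (1983), 15–26.
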